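\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\RR{\mathbb R}\newcommand\CC{\mathbb C}
\newcommand\fa{\mathfrak a}\newcommand\fd{\mathfrak d}\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}\newcommand\fm{\mathfrak m}\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}\newcommand\fgl{\mathfrak{gl}}\newcommand\fsl{\mathfrak{sl}}
\newcommand\fco{\mathfrak{co}}\newcommand\fso{\mathfrak{so}}
\newcommand\bA{\mathbf A}\newcommand\bu{\mathbf u}\newcommand\bv{\mathbf v}
\newcommand\by{\mathbf y}\newcommand\bc{\mathbf c}
\newcommand\cA{\mathcal A}\newcommand\cD{\mathcal D}\newcommand\cK{\mathcal K}
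\newcommand\la{\langle}\newcommand\ra{\rangle}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title{Geodesically Complete Metrics with Holonomy in ${\rm G}_2^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{holonomy; pseudo-Riemannian manifold; geodesic completeness; torsion-free G-structures}
\subjclass[2020]{53C29; 53C50; 53C22}

\begin{abstract}
Fino, Kath and Volkhausen realised every indecomposable Berger algebra $\fh\subsetneq\fg_2^*$ as the holonomy algebra of a local metric of signature $(4,3)$. We ask for geodesically complete metrics. Two of these algebras, one of Type~I and one of Type~III, turn out not to be the holonomy algebra of any complete metric. Apart from one family of Type~I, which we leave undecided, all the others are realised by complete metrics on $\RR^7$.
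\end{abstract}
\maketitle

\section{Introduction}

Once a Lie algebra is known to be the holonomy algebra of a local metric, one would like to realise it by a metric with good global properties. For Lorentzian manifolds, globally hyperbolic and geodesically complete examples with special holonomy were constructed in \cite{BLL,BM,Baz}. For torsion-free affine connections there are obstructions: some exotic holonomies never occur for complete connections \cite{CMS,S}.

We study this problem for signature $(4,3)$ and holonomy properly contained in the split group ${\rm G}_2^*$. A subalgebra of $\fso(4,3)$ is called indecomposable if $\RR^{4,3}$ has no proper non-zero invariant subspace that is non-degenerate. Fino and Kath \cite{FK1} listed the indecomposable Berger algebras $\fh\subsetneq\fg_2^*$ and divided them into Types I, II and III according to the dimension of the socle of $\RR^{4,3}$. In \cite{FK2} they realised all algebras of Type~I by local metrics. Volkhausen \cite{V2,V3} did the same for Types II and III, so the local problem is solved.

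Much less is known globally. Symmetric spaces provide complete examples, with abelian holonomy of dimension two or three \cite{K}. A few more algebras are realised by left-invariant metrics \cite{BFK,FK1,FL}, but such metrics need not be complete. To our knowledge, completeness has not been studied for the list as a whole. We prove the following result, whose notation is explained in Section~\ref{S2}.

\begin{Theorem}\label{T}
Let $\fh\subsetneq\fg_2^*$ be an indecomposable Berger algebra.
\begin{enumerate}
\item[$1)$] If $\fh$ is conjugate to one of
\[\fh_1:=\Span\{X,Y\}\ltimes\fm(0,0,2),\qquad \fh_3:=\fco(2)\ltimes\fm(1,0,2),\]
then $\fh$ is not the holonomy algebra of any geodesically complete manifold.
\item[$2)$] If $\fh$ is not conjugate to $\fh_1$, to $\fh_3$, or to $\RR\cdot C_a\ltimes\fm$ with $a\ne0$, then $\fh$ is the holonomy algebra of a smooth geodesically complete metric on $\RR^7$.
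\end{enumerate}
\end{Theorem}

The algebra $\fh_1$ is of Type~I and $\fh_3$ is of Type~III. Thus the main theorems of \cite{FK2} and \cite{V3} become false if completeness is required, whereas that of \cite{V2} remains true. Types II and III are settled entirely. For Type~I we fall short of a full classification: we do not know whether the algebras $\RR\cdot C_a\ltimes\fm$, $a\neq0$, occur.

Section~\ref{S3} contains the constructions, which do not depend on the known local ones. Most algebras are obtained from a single construction over an affine surface, in the spirit of the Riemann extensions of Patterson and Walker \cite{PW}. The resulting metrics are flat outside a slab, like the sandwich waves of \cite{BPR}, and can be placed one after another. For $\RR\cdot C_0\ltimes\fm$ we arrange that the geodesic equation becomes a perturbed stationary equation of the focusing modified Korteweg--de Vries hierarchy. Its first integrals are classical \cite{AKNS,N}, and the use of this hierarchy to exclude blow-up for indefinite Hamiltonians appears in \cite{DS}. The obstructions are proved in Section~\ref{S4}.

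\medskip\noindent{\bf Notation.} For $a,b\in\RR^2$ we put $[a,b]:=a_1b_2-a_2b_1$, with wedge products if $a$ and $b$ are forms. For a $2\times2$ matrix $A$ we put $\tilde A:=A-(\tr A)I$. A prime denotes the derivative with respect to an affine parameter $s$, and a dot the derivative with respect to the coordinate $t$.

\section{Indecomposable Berger algebras in $\fg_2^*$}\label{S2}

As in \cite{FK1,FK2}, ${\rm G}_2^*$ is the stabiliser of $\sqrt2(e^{167}+e^{235})-e^4\wedge(e^{15}-e^{26}-e^{37})$ on $V=\RR^7$, and $\la\cdot,\cdot\ra=2(e^1\cdot e^5+e^2\cdot e^6+e^3\cdot e^7)-(e^4)^2$. We write vectors as
\[(\sigma,\pi,\zeta,\chi,\tau)=\sigma e_1+\pi_1e_2+\pi_2e_3+\tfrac1{\sqrt2}\zeta e_4+\tau e_5+\chi_2e_6-\chi_1e_7,\qquad \pi,\chi\in\RR^2 .\]
Such a vector has squared length $2\sigma\tau+2[\pi,\chi]-\frac12\zeta^2$. The stabiliser $\fp_1\subset\fg_2^*$ of $\RR e_1$ consists of the maps $h(A,v,u,y)$ of \cite{FK2}, where $A=\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)$, $v\in\RR$ and $u,y\in\RR^2$. They send $(\sigma,\pi,\zeta,\chi,\tau)$ to
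\begin{equation}\label{Eh}
\big(\sigma\tr A+[u,\pi]+v\zeta-[y,\chi],\ A\pi+\zeta u-v\chi+\tau y,\ 2[u,\chi]+2v\tau,\ \tilde A\chi+\tau u,\ -\tau\tr A\big).
\end{equation}
We identify $A$ with $h(A,0,0,0)$. Then $\fp_1=\fgl(2,\RR)\ltimes\fm$, where $\fm=\{h(0,v,u,y)\}$ is generated by any two of its elements with linearly independent $u$-parts. Put
\[N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),\quad C_a=\left(\begin{smallmatrix}a&-1\\1&a\end{smallmatrix}\right),\quad X=\diag(2,1),\quad Y=h(N,0,(0,1),0),\quad \fco(2)=\Span\{I,C_0\},\]
and let $\fd$ denote the diagonal matrices. Furthermore, put
\begin{gather*}
n_1=N,\qquad n_2=h(0,0,(1,0),0),\qquad n_3=h(0,1,0,0),\\
n_4=-h(0,0,0,(0,1)),\qquad c=h(0,0,0,(1,0)).
\end{gather*}
The space $\fm(i,j,k)$ is spanned by $c$, $in_3$, $jn_2$ and $(k-1)n_4$.

The stabiliser of $F:=\Span\{e_1,e_2\}$ is $\fp_2=\fgl(F)\ltimes\fn$ with $\fn=\Span\{n_1,\dots,n_4,c\}$. Elements of $\fn$ map $V$ to $F^\perp$, $F^\perp$ to $F$, and $F$ to zero. The element $c$ kills $F^\perp$ and induces an isomorphism $V/F^\perp\to F$.

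We recall the classification, merging cases that our constructions do not distinguish.

\begin{Theorem}[\cite{FK1}, see also \cite{FK2,V2,V3}]\label{TL}
Up to conjugation, every indecomposable Berger algebra $\fh\subsetneq\fg_2^*$ is of one of the following forms.
\begin{enumerate}
\item[I.1] $\fa\ltimes\fm$, where $\fa$ is $\fsl(2,\RR)$, $\fgl(2,\RR)$, $\fco(2)$ or $\RR\cdot C_a$, or consists of upper triangular matrices.
\item[I.2] $\RR\cdot h(\diag(1,0),0,(0,1),0)\ltimes\fm(1,1,2)$, the sum of this algebra and $\RR\cdot N$, or $\RR\cdot Y\ltimes\fm(1,j,2)$ with $j\in\{0,1\}$.
\item[I.3] $\Span\{X,Y\}\ltimes\fm(i,j,2)$ with $(i,j)\in\{(0,0),(1,0),(1,1)\}$.
\item[II.1] $c\in\fh\subset\fp_2$, and one of the following holds for the projection $\fa$ of $\fh$ to $\fgl(F)$:
\begin{itemize}
\item $\fn\subset\fh$, or $\fa\subset\RR\cdot I$;
\item $\fa\subset\fco(2)$, and $\fh$ contains $3n_1+n_3$ and $n_2+3n_4$;
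\item $\fa$ is diagonal, and $\fh$ contains $\{n_2,n_3\}$ or $\{n_1,n_4\}$.
\end{itemize}
\item[II.2] $\fd\ltimes\Span\{n_2,n_4,c\}$, $\ \RR\cdot\diag(0,1)\ltimes\Span\{n_2,n_4,c\}$, or\\ $\RR\cdot h(\diag(0,1),0,(1,0),0)\ltimes\fm(1,0,2)$.
\item[III.1] $\fa\ltimes\fm(1,0,2)$ with $\fa\in\{\fsl(2,\RR),\fgl(2,\RR),\fco(2),\fd\}$.
\item[III.2] $\fa\ltimes\fm(1,0,k)$ with $\fa\in\{0,\RR\cdot\diag(1,0)\}$ and $k\in\{1,2\}$.
\end{enumerate}
\end{Theorem}

In II.2 the algebras are written as subalgebras of $\fp_1$. The first arises from $\fd\ltimes\fn(1,3)$ in \cite{V2} by interchanging the axes of $F$. The other two are the algebras of case (4)(c) there that contain neither $\{n_2,n_3\}$ nor $\{n_1,n_4\}$.

We describe metrics by pairs $(\theta,\Gamma)$, where $\theta$ is a $V$-valued coframe and $\Gamma$ is a $\fg_2^*$-valued 1-form with $d\theta+\Gamma\wedge\theta=0$. Then $\Gamma$ is the Levi-Civita connection of $\la\theta,\theta\ra$. The holonomy algebra lies in every subalgebra in which $\Gamma$ takes its values. A curve $\gamma$ is a geodesic if and only if $\theta(\gamma')'=-\Gamma(\gamma')\theta(\gamma')$. For $\theta=(\sigma,\pi,\zeta,\chi,\tau)$ and $\Gamma=h(\bA,\bv,\bu,\by)$, the structure equations read
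\begin{gather}
d\tau-\tr\bA\wedge\tau=0,\qquad d\chi+\tilde\bA\wedge\chi+\bu\wedge\tau=0,\qquad d\zeta+2[\bu,\chi]+2\bv\wedge\tau=0,\label{Es1}\\
d\pi+\bA\wedge\pi+\bu\wedge\zeta-\bv\wedge\chi+\by\wedge\tau=0,\label{Es2}\\
d\sigma+\tr\bA\wedge\sigma+[\bu,\pi]+\bv\wedge\zeta-[\by,\chi]=0.\label{Es3}
\end{gather}
When $V$ is regarded as a manifold, its coordinates are denoted by $(q,p,z,x,t)$. The standard coframe is $(dq,dp,dz,dx,dt)$.

\section{Complete metrics}\label{S3}

\subsection{Waves}

\begin{Definition}
An \emph{$\fh$-wave} is a pair $(\theta,\Gamma)$ on $V$ with the following properties. The form $\Gamma$ takes values in $\fh$, and the metric is geodesically complete. For $|t|\ge1$, $\theta$ is standard and $\Gamma=0$. There is a path $\gamma$ from $\{t=-1\}$ to $\{t=1\}$ with $\Gamma(\gamma')=0$.
\end{Definition}

The holonomy algebra of a wave is the same subalgebra of $\fh$ at all points with $|t|\ge1$. We say that $\fh$ is \emph{realised by a wave} if it is the holonomy algebra of an $\fh$-wave.

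\begin{Lemma}\label{Lglue}
If $\fh\subset\fp_1$ is generated by the holonomy algebras of finitely many $\fh$-waves, then $\fh$ is realised by a wave.
\end{Lemma}

\begin{proof}
Translate the waves in $t$ so that their slabs are disjoint, and use the standard pair between the slabs. The connection form takes values in $\fh$ and vanishes along a path through all slabs. So the holonomy algebra lies in $\fh$ and contains that of each wave. Hence it equals $\fh$.

Since $\fh\subset\fp_1$, along a geodesic $\tau(\gamma')$ vanishes either identically or nowhere. Between the slabs $\tau=dt$, so a geodesic never returns to a slab that it has left. In each direction it is therefore eventually a geodesic of a single complete wave. Finally, the total slab can be made to lie in $\{|t|<1\}$ by a translation and a homothety.
\end{proof}

The element $\varkappa=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ of ${\rm GL}(2,\RR)\subset{\rm G}_2^*$ changes the sign of $t$, so it transforms waves into waves. It conjugates $h(A,v,u,y)$ to $h(\varkappa A\varkappa,-v,\varkappa u,-\varkappa y)$. We call the image of a subalgebra under this conjugation its \emph{mirror}.

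\subsection{Waves over an affine surface}

Put $W:=F^\perp/F$, with basis $e_3,e_4,e_7$. Identify $\bigwedge^2W$ with $\fso(W)$ by $(a\wedge b)w=\la a,w\ra b-\la b,w\ra a$. For $Z\in\fn$ define $Q(Z):=Ze_5\wedge Ze_6\in\fso(W)$. If $Z\equiv\sum z_in_i$ modulo $c$, then \eqref{Eh} gives
\begin{equation}\label{EQ}
Q(Z)=\sqrt2(z_3^2-z_2z_4)\,e_3\wedge e_4+(z_1z_4-z_2z_3)\,e_3\wedge e_7+\sqrt2(z_2^2-z_1z_3)\,e_4\wedge e_7 .
\end{equation}

\begin{Proposition}\label{Psurf}
Let $\fh\subset\fp_2$ be a subalgebra containing $c$. Suppose that every element of $\fh$ acts on $W$ as a linear combination of the $Q(Z)$, $Z\in\fh\cap\fn$. Then $\fh$ is realised by a wave.
\end{Proposition}

\begin{proof}
Write $V=B\times F^\perp$, where $B=\{te_5+re_6\}\cong V/F^\perp$. We denote points of $F^\perp$ by $w$. Let $X_1,\dots,X_k$ be a basis of $\fh$, and let $\bar X_j$ be the induced endomorphisms of $B$.

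\emph{The surface.} Choose non-zero smooth functions $\varphi_j$ on $B$, supported in disjoint closed discs inside the open unit disc. Put $\beta_j=\varepsilon\varphi_j\,dt\,e_6$. For small $\varepsilon>0$,
\[\bar T:=dt\,e_5+dr\,e_6+\textstyle\sum_j\bar X_j\beta_j\]
is a coframe on $B$. There are unique real 1-forms $\alpha_j$ with $\alpha_j\wedge\bar T=-d\beta_j$. They have disjoint supports, and $\alpha_j=\varepsilon\,\partial_r\varphi_j\,dt+O(\varepsilon^2)$ in $C^1$. Hence $d\alpha_j\not\equiv0$ for small $\varepsilon$. The form $\Gamma_0:=\sum\alpha_jX_j$ induces a torsion-free connection on $B$, because $d\bar T+\sum\alpha_j\wedge\bar X_j\bar T=0$.

This connection is complete for small $\varepsilon$. Indeed, its Christoffel symbols are $O(\varepsilon)$ and vanish outside the unit disc. A geodesic has small Euclidean curvature, so it leaves the disc after a bounded Euclidean length. Meanwhile its speed changes by a bounded factor, and afterwards it is a straight line.

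Now put $T=\bar T+f\,dt$ with $f\colon B\to F^\perp$. The equation $dT+\Gamma_0\wedge T=0$ is a linear ordinary differential equation for $f$ in the variable $r$. We take the solution that vanishes for $r\le-1$. It also vanishes for $|t|\ge1$.

\emph{The extension.} Let $f_5,f_6$ be the frame dual to $\bar T$, and let $R_0=\sum d\alpha_jX_j$ be the curvature of $\Gamma_0$. By assumption there are $Z_i\in\fh\cap\fn$ and smooth functions $\rho_i$, supported in the unit disc, such that $R_0(f_5,f_6)$ acts on $W$ as $-\sum\rho_iQ(Z_i)$. Define
\[P:=\textstyle\sum_i\rho_i\la w,Z_iT\ra Z_i,\qquad \theta:=T+dw+\Gamma_0w+\tfrac12Pw .\]
Then $\theta$ is a coframe, and $\Theta:=d\theta+(\Gamma_0+P)\wedge\theta$ equals
\[(R_0w+P\wedge T)+\big(\tfrac12d(Pw)+P\wedge dw\big)+\big(\tfrac12\Gamma_0\wedge Pw+P\wedge\Gamma_0w\big).\]
The first bracket takes values in $F$ by the choice of the $\rho_i$. The other two do so because $\fn F^\perp\subset F$. The form $\Theta$ vanishes on pairs of vectors tangent to $F^\perp$. For $U\in F^\perp$ and $a,b\in\{5,6\}$ we find
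\[\la\Theta(U,f_a),e_b\ra=\tfrac12\textstyle\sum_i\rho_i\big(\la w,Z_ie_a\ra\la U,Z_ie_b\ra-\la U,Z_ie_a\ra\la w,Z_ie_b\ra\big).\]
This is skew in $a,b$, so it is proportional to $\la ce_a,e_b\ra$. Moreover, $c\theta=cT$, and every $F$-valued 2-form on the surface is the wedge product of a 1-form with $cT$. Hence there is a unique real 1-form $\bc$ on $V$ with $\Theta=-\bc\wedge c\theta$. Consequently,
\[\Gamma:=\Gamma_0+P+\bc\,c\]
takes values in $\fh$ and satisfies $d\theta+\Gamma\wedge\theta=0$.

The form $\Gamma$ vanishes over the complement of the unit disc, and $\theta$ is standard for $|t|\ge1$. On $B\times\{0\}$ we have $\Gamma=\Gamma_0$. Loops in this surface that meet only the support of $\varphi_j$ have holonomy $\exp(-X_j\oint\alpha_j)$. Since $d\alpha_j\not\equiv0$, the holonomy algebra contains every $X_j$, so it equals $\fh$.

\emph{Completeness.} Put $\eta=\theta(\gamma')$. Geodesics are the solutions of
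\[w'=\eta-T(\gamma')-\Gamma_0(\gamma')w-\tfrac12P(\gamma')w,\qquad \eta'=-\Gamma(\gamma')\eta .\]
Modulo $F^\perp$ this is the geodesic equation of $B$, whose solutions exist for all $s$. Given such a solution, the system modulo $F$ is inhomogeneous linear in $(w,\eta)$, because $P$ is linear in $w$ and $P\eta$ modulo $F$ depends only on $\eta$ modulo $F^\perp$. The $F$-component of $w$ does not occur in $P$ and enters $\Theta$ only through $R_0w$. Thus $\bc(\gamma')$ is affine in this component and independent of its derivative. So the remaining equations for the $F$-components are linear too.
\end{proof}

\subsection{Application to the list}\label{Slist}

\begin{Proposition}\label{Plist}
All algebras in Theorem~$\ref{TL}$ are realised by waves, with the possible exception of $\fh_1$, $\fh_3$, $\Span\{X,Y\}\ltimes\fm(1,0,2)$, $\fco(2)\ltimes\fm$ and $\RR\cdot C_a\ltimes\fm$.
\end{Proposition}

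\begin{proof}
Scalar elements of $\fgl(F)$ act trivially on $W$. Diagonal ones act as multiples of $e_3\wedge e_7$, and elements of $\fco(2)$ as multiples of $(e_3-e_7)\wedge e_4$. By \eqref{EQ}, the $Q(Z)$ with $Z\in\fn$ span $\fso(W)$, and
\begin{gather*}
Q(n_1+n_4)=Q(n_2)+Q(n_3)-Q(n_2+n_3)=e_3\wedge e_7,\qquad Q(n_3)=\sqrt2\,e_3\wedge e_4,\\
Q(3n_1+n_3)+Q(n_2+3n_4)=-2\sqrt2\,(e_3-e_7)\wedge e_4 .
\end{gather*}
Hence Proposition~\ref{Psurf} covers case II.1.

An element $h(A,v,u,y)$ lies in $\fp_2$ if and only if $a_3=0$. It then acts on $W$ as a combination of $a_4\,e_3\wedge e_7$ and $u_2\,e_3\wedge e_4$. So Proposition~\ref{Psurf} applies to a subalgebra $\fh\subset\fp_1\cap\fp_2$ containing $c$ in each of the following situations:
\begin{enumerate}
\item[(a)] $n_2,n_3\in\fh$;
\item[(b)] $n_3\in\fh$, and $a_4=0$ on $\fh$;
\item[(c)] $a_4=u_2=0$ on $\fh$.
\end{enumerate}
Situation (a) covers I.1 for triangular $\fa$, and I.3 for $(i,j)=(1,1)$. Situation (b) covers I.2 and the mirror of the third algebra in II.2. Situation (c) covers III.2.

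For the remaining algebras we use Lemma~\ref{Lglue}. If $\fa$ is $\fsl(2,\RR)$, $\fgl(2,\RR)$ or $\fd$, let $\fa_0$ be $\RR\cdot N$, $\Span\{N,\diag(1,0)\}$ or $\RR\cdot\diag(1,0)$, respectively. Then $\fa\ltimes\fm$ is generated by $\fa_0\ltimes\fm$ and its mirror, and $\fa\ltimes\fm(1,0,2)$ is generated by $\fa_0\ltimes\fm(1,0,2)$ and its mirror. Here (a) and (c) apply.

Finally, (c) applies to $\Span\{n_2,n_4,c\}$ and to $\Span\{\diag(1,0),c\}$, whose mirror is $\Span\{\diag(0,1),n_4\}$. These three algebras generate the first algebra in II.2. The first and the last of them generate the second algebra in II.2.
\end{proof}

\subsection{The algebras $\Span\{X,Y\}\ltimes\fm(1,0,2)$ and $\fco(2)\ltimes\fm$}

Let $\xi,\kappa\colon\RR\times\RR^2\to\RR^2$ be smooth functions of $(t,x)$. Denote by $D\xi$ the Jacobian with respect to $x$ and put $\cA:=D\xi-(\dv\xi)I$, so that $\tilde\cA=D\xi$. Consider the system
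\begin{equation}\label{Ebase}
\dot x=\eta-\xi(t,x),\qquad \dot\eta=-\cA(t,x)\eta-\kappa(t,x).
\end{equation}

\begin{Lemma}\label{Lxi}
Suppose that $\xi$ and $\kappa$ vanish for $|t|\ge1$, that $\xi$, $D\xi$ and $\kappa$ vanish for $x=0$, and that all solutions of \eqref{Ebase} exist for all $t$. Then there is a wave with $\Gamma\equiv h(\cA,0,\kappa,0)\,dt$ modulo $\fm(1,0,2)$. Modulo $\fm(1,0,2)$, its holonomy algebra contains the $x$-derivatives of $h(\cA,0,\kappa,0)$ at $x=0$.
\end{Lemma}

\begin{proof}
Let $\psi:=-\big(\int_0^{x_1}\kappa\,dx_1\big)dx_2$. For functions $H$, $\nu$ and $\Upsilon$ to be determined, put
\begin{gather*}
\tau=dt,\quad \chi=dx+\xi\,dt,\quad \zeta=dz,\quad \pi=dp+\psi,\quad \sigma=dq+[\cA p+2z\kappa,dx]+H\,dt,\\
\bA=\cA\,dt,\quad \bu=\kappa\,dt,\quad \bv=[\kappa,dx]+\nu\,dt,\\
\by=\partial_t\psi+\cA\pi+\kappa\,dz-\nu\,dx+\xi[\kappa,dx]+\Upsilon dt .
\end{gather*}
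Equations \eqref{Es1} hold. So does \eqref{Es2}, since $[\kappa,dx]\wedge dx=-\kappa\,dx_1\wedge dx_2$.

Consider \eqref{Es3} modulo $dt$. The terms containing $dp$ or $dz$ cancel, and $\dv(\cA p)=0$. What remains is the condition $\nu=\nu_0-z\dv\kappa$, where $\nu_0(t,x)$ is defined by
\[2\nu_0\,dx_1\wedge dx_2=\big[\partial_t\psi+\cA\psi+\xi[\kappa,dx],\,dx\big].\]
The coefficients of $dt\wedge dq$, $dt\wedge dp$ and $dt\wedge dz$ in \eqref{Es3} vanish for
\[H=q\tr\cA+[\kappa,p]+[\cA p+z\kappa,\xi]+\nu_0z-\tfrac12z^2\dv\kappa .\]
The coefficients of $dt\wedge dx$ determine $\Upsilon$, which is affine in $(p,q)$. The pair is standard for $|t|\ge1$. On the $t$-axis, $\nu$ and $\Upsilon$ vanish, so $\Gamma(\partial_t)=0$ there. The curvature endomorphisms $R(\partial_{x_i},\partial_t)$ along the axis give the stated elements of the holonomy algebra.

On a geodesic with $t'\ne0$, use $t$ as the parameter and put $\eta=\chi(\dot\gamma)$. Then $(x,\eta)$ solves \eqref{Ebase}, and $t'$ is a constant multiple of $\exp\int\tr\cA\,dt$. Next, $z$ satisfies a linear equation, and after that $(p,q)$ satisfies a linear system. So the geodesic exists for all $t$, and $t'$ is constant for $t\ge1$ and for $t\le-1$. Hence it is complete. If $t'=0$, then $x''=0$, and the other equations are linear in the same order.
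\end{proof}

Fix a smooth function $k(t)\not\equiv0$ supported in $(-1,1)$. Recall that $\fm(1,0,2)$ and $\fm$ are realised by waves.

\begin{Example}\label{Ex1}
Put $\beta=k\sin x_2$, $n=-kx_1\cos x_2$, $\xi=(-\beta x_1,\,2k\cos x_2-2k)$ and $\kappa=(0,n)$. Then $h(\cA,0,\kappa,0)=\beta X+nY$, and the $x$-derivatives at $x=0$ span $\Span\{X,Y\}$. System \eqref{Ebase} reads
\[\dot x_1=\eta_1+\beta x_1,\quad \dot x_2=\eta_2-\xi_2,\quad \dot\eta_1=-2\beta\eta_1-n\eta_2,\quad \dot\eta_2=-\beta\eta_2-n .\]
The function $E=\eta_2^2-2\eta_1$ satisfies $\dot E=-2\beta E$, so it is bounded. For $G=\frac12\eta_2^2-\beta x_1$ we find
\[\dot G=-\beta\eta_2^2+(\xi_2\,\partial_{x_2}\beta-\partial_t\beta)x_1-\beta\dot x_1 .\]
Thus $|\dot G|+|\dot x_1|\le C(1+|G|+|x_1|)$ along each solution, and all solutions are global. By Lemmas \ref{Lxi} and \ref{Lglue}, $\Span\{X,Y\}\ltimes\fm(1,0,2)$ is realised by a wave.
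\end{Example}

\begin{Example}\label{Ex2}
Identify $\RR^2$ and $\fco(2)$ with $\CC$. Put $\xi=kx^2$, so that $\cA=-2k\bar x$, and put $\kappa=-\partial_t\xi-\cA\xi$. Then \eqref{Ebase} becomes $\ddot x=2k(\bar x-x)\dot x$, so $|\dot x|$ is constant. The $x$-derivatives of $\cA$ span $\fco(2)$. Hence $\fco(2)\ltimes\fm$ is realised by a wave.
\end{Example}

\subsection{The algebra $\RR\cdot C_0\ltimes\fm$}

Put $J:=C_0$ and $e:=(1,0)$. For constants $k,l,m$ define
\begin{gather*}
K=z+kx_1^3,\qquad H=Kp_2-\big(1+\tfrac32k\big)x_1^2z^2-\big(3l+\tfrac14k\big)x_1^5z+mx_1^8,\\
\tau=dt,\qquad\chi=dx,\qquad\zeta=dz,\qquad \pi=dp+zx_1J\,dx-\tfrac14kx_1^4\,e\,dx_2,\\
\sigma=dq+2x_1[Jp,dx]+(z^2+2kx_1^3z+lx_1^6)\,dx_2+H\,dt .
\end{gather*}

\begin{Proposition}\label{Pkdv}
This coframe defines a metric on $\RR^7$ with holonomy algebra $\RR\cdot C_0\ltimes\fm$. For suitable $k,l,m$ the metric is geodesically complete.
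\end{Proposition}

\begin{proof}
Put
\begin{gather*}
\bA=x_1J\,dt,\qquad \bu=x_1J\,dx+Ke\,dt,\qquad \bv=K\,dx_2+H_z\,dt,\\
\by=x_1J\pi+Ke\,dz-H_z\,dx+\Upsilon dt .
\end{gather*}
Substitution shows that \eqref{Es1} and \eqref{Es2} hold. Modulo $dt$, the left-hand side of \eqref{Es3} is
\[\big(2H_z-2p_2+(4+6k)x_1^2z+(6l+\tfrac12k)x_1^5\big)\,dx_1\wedge dx_2=0 .\]
The rest of \eqref{Es3} says $[\Upsilon,dx]=K\pi_2+H_z\,dz-dH$, which determines $\Upsilon$.

The $A$-part of $R(\partial_{x_1},\partial_t)$ is $J$. The element $R(\partial_{x_1},\partial_{x_2})$ lies in $\fm$ and has non-zero $u$-part. Together they generate $\RR\cdot J\ltimes\fm$.

Since $\tr\bA=0$, $t'$ is constant along geodesics. If $t'=0$, then $x''=0$, and $z$, $p$, $q$ are obtained by successive integrations. So let $t'=1$. Then $(x,z,p)$ is an extremal of the Lagrangian $\sigma+[\pi,\chi]-\frac14\zeta^2$, and $q$ is obtained by one integration from the constancy of the length of $\gamma'$. From now on we write $x$ for $x_1$. Up to a total derivative the Lagrangian is
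\[\dot p_1(\dot x_2+x^2)-\dot p_2\dot x-2xp_2\dot x_2-zx(\dot x^2+\dot x_2^2)-\tfrac14kx^4\dot x_2^2+(z^2+2kx^3z+lx^6)\dot x_2+H-\tfrac14\dot z^2 .\]
The variables $p_1$ and $x_2$ are cyclic. We eliminate them by Routh's procedure, fixing their momenta $b_1=\dot x_2+x^2$ and $b_2$. Then $p_2$ is a Lagrange multiplier for the constraint
\[z=-\ddot x-(k+2)x^3+2b_1x,\]
and we are left with a Lagrangian $L$ for $x$ alone. Give $x^{(j)}$ the weight $j+1$. The terms of $L$ involving $b_1$ or $b_2$ have weight at most $6$. The other terms of $-4L$ are
\[\dot z^2+(8+6k)x^2z^2+4zx\dot x^2+(4+9k+12l)x^5z+(k+4l-4m)x^8,\qquad z=-\ddot x-(k+2)x^3 .\]
After integration by parts they become
\[\dddot x^{\,2}-4x^2\ddot x^2+\big(4k+\tfrac{28}3\big)\dot x^4+\big(60l+c_1(k)\big)x^4\dot x^2+\big(c_2(k,l)-4m\big)x^8\]
with polynomials $c_1$, $c_2$. Choose $k$, $l$, $m$ successively so that the last three coefficients are $2$, $\frac{40}7$ and $-\frac{40}{343}$. For $\phi=\sqrt{8/7}\,x$, the Euler--Lagrange equation then says that
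\begin{equation}\label{Ekdv}
\phi^{(6)}+\tfrac72\phi^2\phi^{(4)}+14\phi\dot\phi\dddot\phi+\tfrac{21}2\phi\ddot\phi^2+\tfrac{35}2\dot\phi^2\ddot\phi+\tfrac{35}8\phi^4\ddot\phi+\tfrac{35}4\phi^3\dot\phi^2+\tfrac5{16}\phi^7=\mathcal E ,
\end{equation}
where all terms of the polynomial $\mathcal E$ have weight at most $5$.

For $\mathcal E=0$ this is a stationary mKdV equation. We recall its first integrals. Put
\begin{gather*}
S_3=-\ddot\phi-\tfrac12\phi^3,\qquad S_5=\phi^{(4)}+\tfrac52\phi^2\ddot\phi+\tfrac52\phi\dot\phi^2+\tfrac38\phi^5,\\
P_4=\phi\ddot\phi-\tfrac12\dot\phi^2+\tfrac38\phi^4,\qquad P_6=-\phi S_5+\dot\phi\dddot\phi-\tfrac12\ddot\phi^2+\tfrac54\phi^2\dot\phi^2+\tfrac1{16}\phi^6,\\
\mathsf A=\lambda^6-\tfrac12\phi^2\lambda^4+P_4\lambda^2+P_6,\qquad \mathsf C=\phi\lambda^5+S_3\lambda^3+S_5\lambda,\qquad \mathsf B=\dot{\mathsf C}/\lambda .
\end{gather*}
The left-hand side of \eqref{Ekdv} equals $\ddot S_5-\phi P_6$, and
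\[\dot{\mathsf A}=-\phi\mathsf B,\qquad \dot{\mathsf B}=\phi\mathsf A-\lambda\mathsf C+\mathcal E,\qquad \dot{\mathsf C}=\lambda\mathsf B .\]
Write $\mathsf A^2+\mathsf B^2+\mathsf C^2=\lambda^{12}+\sum_{j=1}^6I_j\lambda^{12-2j}$. Each $I_j$ is a polynomial in $\phi,\dots,\phi^{(5)}$, homogeneous of weight $2j$, and it is conserved if $\mathcal E=0$.

If all $I_j$ vanish, then $|\mathsf B|,|\mathsf C|\le\lambda^6$ for all real $\lambda$. This forces $\mathsf B=\mathsf C=0$ and hence $\phi=\dots=\phi^{(5)}=0$. Thus $\mathcal N:=\sum I_j^{120/j}$ is homogeneous of weight $240$ and positive away from the origin. Along \eqref{Ekdv} we have $\dot{\mathcal N}=\mathcal E\,\partial\mathcal N/\partial\phi^{(5)}$, which has weight at most $239$. Therefore $|\dot{\mathcal N}|\le C(1+\mathcal N)$, and $x$ exists for all $t$. Finally, $z$, $p_2$, $\dot x_2$ and $\dot p_1$ are polynomials in $x$ and its derivatives.
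\end{proof}

Propositions \ref{Plist} and \ref{Pkdv}, together with Examples \ref{Ex1} and \ref{Ex2}, prove part 2) of Theorem~\ref{T}.

\section{Holonomy algebras that force incompleteness}\label{S4}

Suppose that $M$ is geodesically complete with holonomy algebra $\fh_1$ or $\fh_3$. We may assume that $M$ is simply connected. All frames are taken from the holonomy bundle. Let $\cD\subset\cK$ be the parallel distributions defined by $\Span\{e_1,\dots,e_4\}$ and $e_1^\perp$. In the case of $\fh_3$ we identify $\RR^2$ and $\fco(2)$ with $\CC$.

\subsection{Curvature and adapted coordinates}

\begin{Lemma}\label{Lcurv}
For $\fh_1$ we have $R\equiv a\,\tau\wedge(\chi_2X-\chi_1Y)$ modulo $\fm(0,0,2)$, with a real coefficient $a$. For $\fh_3$ the $\tilde A$-part of $R$ is $b\,\chi\wedge\tau$, with a complex coefficient $b$. In both cases $R(\cD,TM)\cD=0$.
\end{Lemma}

\begin{proof}
The first Bianchi identity is obtained from \eqref{Es1}--\eqref{Es3} by omitting the exterior derivatives and replacing $\Gamma$ by $R$.

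For $\fh_1$ write $R\equiv\Omega_1X+\Omega_2Y$. By pair symmetry, $\Omega_1$ and $\Omega_2$ are combinations of $\la X\cdot,\cdot\ra$, $\la Y\cdot,\cdot\ra$, $\tau\wedge\chi_1$ and $\tau\wedge\chi_2$. The $\tau$- and $\zeta$-components of the Bianchi identity are $\Omega_1\wedge\tau=0$ and $\Omega_2\wedge\chi_1=0$. They exclude the first two forms and show that $\Omega_2$ is a multiple of $\tau\wedge\chi_1$. The $\chi$-components $2\Omega_1\wedge\chi_2=\Omega_2\wedge\tau$ and $\Omega_1\wedge\chi_1=\Omega_2\wedge\chi_2$ now give the formula. The last claim follows because $\fm(0,0,2)$ kills $\cD$.

For $\fh_3$ let $\Omega$ be the $\tilde A$-part and $\Omega_v$ the $v$-part of $R$. The $A$-part is $-\bar\Omega$. We have $\Omega\wedge\chi=0$. Modulo $\tau$ we have $\operatorname{Re}\Omega\equiv0$, $\Omega_v\equiv0$ and $\Omega\wedge\bar\pi\equiv0$. Thus, modulo $\tau$, $\Omega$ is a multiple of $\bar\pi\wedge\chi$ with vanishing real part, hence zero. This gives $\Omega=b\,\chi\wedge\tau$. In particular, $R(e_6,e_7)$ lies in $\fm(0,0,2)$. For $U\in\cD$ and any $Z$ we conclude
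\[\Omega_v(U,Z)=-\la R(U,Z)e_6,e_7\ra=-\la R(e_6,e_7)U,Z\ra=0 .\]
So $R(U,Z)$ lies in $\fm(0,0,2)$ and kills $\cD$.
\end{proof}

By the Ambrose--Singer theorem, $a$, respectively $b$, does not vanish identically. The next lemma allows us to ignore the directions of $\cD$.

\begin{Lemma}\label{Llift}
The tensor $R(\cdot,\cdot)|_\cD$ is parallel along the leaves of $\cD$. Let $\tilde\gamma\colon[0,\ell)\to M$ be a curve whose acceleration lies in $\cD$. Then there is a section $U$ of $\cD$ along $\tilde\gamma$ such that $\gamma(s)=\exp U(s)$ is a geodesic. Parallel transport along $\lambda\mapsto\exp\lambda U(s)$ maps $\tilde\gamma'$ to $\gamma'$ modulo $\cD$, and it maps parallel sections of $TM/\cD$ along $\tilde\gamma$ to parallel sections along $\gamma$.
\end{Lemma}

\begin{proof}
Let $U,U_1\in\cD$. Since $R(\cD,TM)\cD=0$ and $\cD^\perp\subset\cD$, the image of $R(U,\cdot)$ lies in $\cD$. The first Bianchi identity and pair symmetry give $R(U,U_1)=0$. The second Bianchi identity gives $(\nabla_UR)(\cdot,\cdot)U_1=0$. This is the first claim, and it is equivalent to $(\nabla_UR)(U_1,\cdot)=0$.

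Now let $U(s)$ be any section of $\cD$ along $\tilde\gamma$. Let $P_\lambda$ denote parallel transport along $\exp\lambda U$, and put $\mathcal J=\partial_s\exp\lambda U$. The Jacobi equation reduces to $\nabla_\lambda^2\mathcal J=0$, so $\mathcal J=P_\lambda(\tilde\gamma'+\lambda U')$. Since $R(P_\lambda U,\mathcal J)$ acts trivially on $\cD$ and on $TM/\cD$, the map $P_\lambda$ commutes with $\nabla_s$ on both bundles. Hence
\[\nabla_\lambda\nabla_s\mathcal J=\nabla_s\nabla_\lambda\mathcal J+R(P_\lambda U,\mathcal J)\mathcal J=P_\lambda\big(U''+R(U,\tilde\gamma')\tilde\gamma'\big).\]
So $\exp U$ is a geodesic if $U''+R(U,\tilde\gamma')\tilde\gamma'=-\nabla_s\tilde\gamma'$. This linear equation in $\cD$ has a solution on all of $[0,\ell)$.
\end{proof}

Choose a frame with $a\neq0$, respectively $b\ne0$. Transport it along the geodesic $\gamma_0(t)$ with initial vector $e_5$. Define
\[\iota\colon\RR\times\RR^2\to M,\qquad \iota(t,x)=\exp_{\gamma_0(t)}(x_2e_6-x_1e_7),\]
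and transport the frame further along the rays in $x$. By Lemma~\ref{Lcurv}, the curvature vanishes on $\cK\times\cK$ modulo the ideal $\fh\cap\fm(1,0,2)$. So modulo this ideal, the pulled back connection form is $h(\cA,0,\kappa,0)\,dt$ for some functions $\cA$ and $\kappa$. Equations \eqref{Es1} give
\[\tau=dt,\qquad\chi=dx+\xi\,dt,\qquad \tilde\cA=D\xi .\]
The functions $\xi$, $\cA$ and $\kappa$ vanish for $x=0$. Let $(x,\eta)$ be a solution of \eqref{Ebase}, and introduce a parameter $s$ such that $t'$ is a constant multiple of $\exp\int\tr\cA\,dt$. Then $\iota(t,x(t))$ has acceleration in $\cD$.

\subsection{The algebra $\fh_1$}

\begin{Proposition}
There is no complete metric with holonomy algebra $\fh_1$.
\end{Proposition}

\begin{proof}
Write $h(\cA,0,\kappa,0)=\beta X+nY$. Lemma~\ref{Lcurv} gives
\[\partial_{x_1}\beta=\partial_{x_2}n=0,\qquad \partial_{x_1}n=-\partial_{x_2}\beta=a .\]
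Hence $a$ depends only on $t$, and $\beta=-ax_2$, $n=ax_1$, $\xi=ax_2x$.

Choose $t_*>0$ such that $a$ has no zero in $[0,t_*]$. Then
\[\eta=0,\qquad x_1=0,\qquad x_2=-\Big(\int_t^{t_*}a\,dt\Big)^{-1}\]
solves \eqref{Ebase} on $[0,t_*)$. Since $\tr\cA=3\beta=3\dot x_2/x_2$, we may take $t'=|x_2|^3$. The corresponding curve $\tilde\gamma$ is defined on a finite interval $[0,\ell)$ of the parameter $s$. The section $Z=x_2^2e_6$ of $TM/\cD$ is parallel along it.

The 2-form $\varrho$ on $M$ defined by $R(\cdot,\cdot)e_1=\varrho\,e_1$ equals $3a\,\tau\wedge\chi_2$. Thus $\varrho(\tilde\gamma',Z)=3a|x_2|^5$, which is unbounded as $s\to\ell$. By Lemma~\ref{Llift}, the same holds for a geodesic $\gamma$ and a parallel section along it. So $\gamma$ does not extend to $s=\ell$.
\end{proof}

\subsection{The algebra $\fh_3$}

\begin{Proposition}
There is no complete metric with holonomy algebra $\fh_3$.
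\end{Proposition}

\begin{proof}
Here $\kappa=0$, each $\xi(t,\cdot)$ is an entire function, $\cA=-\overline{\xi_x}$ and $b=\xi_{xx}$. System \eqref{Ebase} is the Euler--Lagrange equation of the action $\int|\dot x+\xi|^2dt$, with $\eta=\dot x+\xi$. We use a minimisation argument of Hopf--Rinow type.

\emph{Step 1: a curve escaping with least action.} Suppose that all solutions of $\dot x=-\xi$ starting at $t=0$ exist on $[0,1]$. Then the flow maps are injective entire functions, hence affine. This contradicts $\xi_{xx}(0,0)\ne0$. So some solution becomes unbounded at a time $\le1$.

For $r\ge1$ let $\mu_r$ be the infimum of the action over all $H^1$-curves $x\colon[0,t_1]\to\CC$ with $t_1\le1$, $x(0)=0$ and $|x(t_1)|=r$. It is non-decreasing in $r$. Joining $0$ to the unbounded solution shows that $\mu:=\sup\mu_r$ is finite. We may restrict to curves in the disc $|x|\le r$, where $\xi$ is bounded. So the direct method yields a minimiser $x_r$, which solves \eqref{Ebase}.

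The bound on the action gives a uniform positive lower bound for the time that $x_r$ needs to leave the unit disc. During this time $|\eta_r|$ changes by a bounded factor. Hence $\eta_r(0)$ is bounded, and it converges to some $\eta_0$ along a sequence $r\to\infty$.

Let $(x,\eta)$ be the solution with initial value $(0,\eta_0)$. By continuous dependence it cannot exist on all of $[0,1]$. Let $[0,t_*)$, $t_*\le1$, be its maximal interval of existence. Since the equation for $\eta$ is linear, $x$ is unbounded. Its action is at most $\mu$, again by continuous dependence. Moreover, $\eta_0\ne0$, because otherwise $x\equiv0$.

Put $g=\exp\big(-\int_0^t\xi_x\,dt\big)$ along this solution. Then $\eta=\eta_0/\bar g$, and we may take $t'=|g|^2$. Thus $ds=|\eta/\eta_0|^2dt$, so $s$ ranges over a finite interval $[0,\ell)$. Let $\gamma$ be the geodesic provided by Lemma~\ref{Llift}. By completeness it extends to $[0,\ell]$.

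\emph{Step 2: a curvature bound.} For a frame $f$ and $y\in\CC$, let $b_f(y)$ be the value of $b$ at $\exp(y_2e_6-y_1e_7)$ in the radially transported frame. The function $b_f$ is entire, by the construction of $\iota$ applied to $f$.

On a leaf of $\cK$ there are local frames that are parallel modulo $\fm(1,0,2)$. In such a frame $\chi$ is closed. By Lemma~\ref{Llift}, $b$ is constant along $\cD$, so it is locally a function of $\int\chi$. By analytic continuation, parallel transport of $f$ along a path in the leaf therefore only translates the argument of $b_f$ by $\int\chi$.

Parallel transport along $\tilde\gamma$ multiplies $\chi$-components by $g$ and $\tau$-components by $t'$. Hence a suitable parallel frame $f(s)$ along $\gamma$ satisfies
\[b_{f(s)}(y)=t'g\,\xi_{xx}(t,x+gy).\]
Since $\gamma$ extends to $[0,\ell]$, this function is bounded for $|y|\le1$ and $s\in[0,\ell)$.

\emph{Step 3: a cheaper escape.} A curve $\hat x=x+gy$ solves $\dot{\hat x}=-\xi(t,\hat x)$ if and only if $y'=-G(s,y)$, where
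\[G=t'g^{-1}\big(\eta+\xi(t,x+gy)-\xi(t,x)-gy\,\xi_x(t,x)\big).\]
We have $G(s,0)=\eta_0$, $G_y(s,0)=0$ and $G_{yy}=b_{f(s)}$. So $G$ and $G_y$ are bounded for $|y|\le1$. Fix $s_1$ close to $\ell$, and let $t_1$ be the corresponding value of $t$. Then all solutions with $|y(s_1)|\le\frac12$ stay in the unit disc on $[s_1,\ell)$. By Gronwall's inequality, any two distinct ones stay a positive distance apart.

Let $\hat x$ correspond to $y(s_1)=0$. Suppose that $\hat x$ is bounded on $[t_1,t_*)$. Then it extends beyond $t_*$, and so does a nearby solution $\hat x_*=x+gy_*$. From $\hat x_*-\hat x=g(y_*-y)$ we see that $g$ is bounded. Then $x=\hat x-gy$ is bounded, which is false. So $\hat x$ is unbounded.

The curve that follows $x$ until $t_1$ and then follows $\hat x$ is therefore admissible for every $r$, after truncation. Its action is $\int_0^{t_1}|\eta|^2dt$, which is strictly less than $\mu$ because $\eta$ vanishes nowhere. This contradicts $\mu=\sup\mu_r$.
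\end{proof}

This finishes the proof of Theorem~\ref{T}.

\begin{Remark}
The algebras $\RR\cdot C_a\ltimes\fm$, $a\ne0$, remain open. They leave no 2-plane invariant, so Proposition~\ref{Psurf} does not apply to them. Lemma~\ref{Lxi} does not help either, since a holomorphic $\xi$ whose derivative takes values in a real line is affine. The proof of Proposition~\ref{Pkdv} uses $\tr C_0=0$. The arguments of this section use $R(\cD,TM)\cD=0$, which fails for these algebras.
\end{Remark}

\end{document}
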